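\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Boundary gradient regularity for the fractional $p$-Laplacian]{Gradient regularity up to the boundary for the fractional $p$-Laplacian with natural boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Neumann problem for the regional fractional $p$-Laplacian, with a bounded reaction, for all $s\in(0,1)$ and $p>1$. In the sharp range $sp>p-1$ we prove that weak solutions in a $C^{1,\kappa}$ domain belong to $C^{1,\alpha}(\overline\Omega)$ and have zero normal derivative. This is a nonlocal version of Lieberman's theorem for the conormal problem. For $sp<p-1$ we obtain the optimal global H\"older exponent $sp/(p-1)$. The proofs rest on two nonlinear Liouville theorems in a half-space and on an improvement of flatness.
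\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$ ($N\ge2$) be a bounded domain, $s\in(0,1)$, $p\in(1,\infty)$, $p'=p/(p-1)$, and let $f\in L^\infty(\Omega)$ have zero mean. We study the boundary regularity of the minimizers in $W^{s,p}(\Omega)$ of
\[\frac1p\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy-\int_\Omega fu\,dx.\]
They are the weak solutions of the Neumann problem for the regional fractional $p$-Laplacian:
\begin{equation}\label{np}
\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy=\int_\Omega f\varphi\,dx\quad\text{for all }\varphi\in W^{s,p}(\Omega).
\end{equation}

For the local $p$-Laplacian, Lieberman \cite{L} proved $C^{1,\alpha}(\overline\Omega)$ regularity under both Dirichlet and conormal conditions. The Dirichlet statement does not survive for the fractional $p$-Laplacian, since solutions typically behave like ${\rm d}_\Omega^s$, where ${\rm d}_\Omega$ is the distance from the boundary. It is replaced by the H\"older continuity of $u/{\rm d}_\Omega^s$. This is due to Ros-Oton and Serra \cite{RS} for $p=2$, to Iannizzotto, Mosconi and Squassina \cite{IMS} for $p\ge2$, and to Iannizzotto and Mosconi \cite{IM} for $p<2$. The aim declared in \cite{IMS} was a nonlocal counterpart of Lieberman's theorem. Here we show that under the natural boundary condition its conclusion holds unchanged.

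Even in the interior, continuity of the gradient is a recent result. Almost sharp H\"older estimates were found in \cite{BLS}, and sharp H\"older and Lipschitz estimates in \cite{BT}. Giovagnoli, Jesus and Silvestre \cite{GJS} proved that fractional $p$-harmonic functions are locally $C^{1,\alpha}$ for $2\le p<2/(1-s)$. The remaining parameters were treated by Zhang \cite{Z} and by Lee, Ok and Song \cite{LOS}. Bounded reactions are covered by \cite{GJ} when $p\ge2$ and $sp>p-1$.

At the boundary, problem \eqref{np} is well understood for $p=2$ \cite{AFR,F,FR}. For $p\neq2$ we know of no boundary estimate beyond the small H\"older exponent that follows from the theory of measurable kernels. In the local case one can reflect across a flat boundary and use interior regularity. Here the even reflection solves an equation with a discontinuous kernel, to which the gradient estimates above do not apply.

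Our main result is the following.

\begin{theorem}\label{main}
Let $p>1$, $sp>p-1$, and let $\partial\Omega$ be of class $C^{1,\kappa}$ for some $\kappa>0$. There exist $\alpha\in(0,1)$ and $C>0$, depending on $N,p,s,\Omega$, such that every solution of \eqref{np} belongs to $C^{1,\alpha}(\overline\Omega)$ and satisfies
\[\|\nabla u\|_{C^\alpha(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)}^{\frac1{p-1}},\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega.\]
\end{theorem}

The other values of the parameters are covered by the next result, which is also the first step towards Theorem \ref{main}.

\begin{theorem}\label{holder}
Let $p>1$, $s\in(0,1)$, and let $\partial\Omega$ be of class $C^1$. If $\beta\in(0,1)$ and $\beta\le sp'$, then every solution of \eqref{np} satisfies
\[[u]_{C^\beta(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)}^{\frac1{p-1}},\qquad C=C(N,p,s,\beta,\Omega).\]
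\end{theorem}

If $sp'<\gamma\le1$, every $u\in C^\gamma(\overline\Omega)$ solves \eqref{np} with a bounded $f$. So the exponent $sp'$ is optimal when $sp<p-1$, and Theorem \ref{main} fails in that range. For its failure at $sp=p-1$, already in the interior, see \cite{GJ}. We do not identify the best $\alpha$, and our constants are not shown to be uniform as $s\to1$. Nor do we treat the exterior Neumann condition, for which see \cite{DRVW} when $p=2$.

\smallskip\noindent{\bf Sketch of proof.} We use blow-up arguments and none of the interior gradient estimates quoted above. There are three main steps.
\begin{enumerate}
\item Solutions in a half-space with a sublinear modulus of continuity are constant (Section \ref{s3}). The tangential variables are removed by counting the cubes on which a finite difference is large. In the normal variable, the interactions lost at the boundary have no sign. We compensate them along a chain of translated points.
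\item A solution close to an affine function with nonzero slope is $C^{1,\alpha}$ (Section \ref{s4}). The normal component of the slope is counted as part of the error. A De Giorgi iteration in $W^{sp-p+1,1}$ handles all $p>1$ at once.
\item Lipschitz solutions in a half-space are affine (Section \ref{s5}). We start at a point where a derivative is almost maximal and enlarge the scale until flatness is lost. A strong maximum principle shows that it is never lost. For the normal derivative, the boundary term in the linearized equation is dominated by the kernel itself.
\end{enumerate}
In Section \ref{s6} these facts give first the Lipschitz bound and then Theorem \ref{main}.

Boundary regularity through blow-up and Liouville theorems comes from \cite{RS2}, and was used for \eqref{np} with $p=2$ in \cite{AFR,F,FR}. Step (2) is in the spirit of \cite{S}. In the interior, the distinction between small and nondegenerate slopes appears in \cite{GJS,LOS}, and affine approximation with Liouville theorems in \cite{Z}.

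\smallskip\noindent{\bf Notation.} We set $J(t)=|t|^{p-2}t$, $K(z)=|z|^{-N-sp}$, $\delta u=u(x)-u(y)$, and
\[\E_U(u,\varphi)=\iint_{U\times U}J(\delta u)\,\delta\varphi\,K.\]
In double integrals $K$ stands for $K(x-y)$ and $dx\,dy$ is omitted. When the set $U$ is understood, $D_R=U\cap B_R$ and $d={\rm dist}(\cdot,\partial U)$. We write $x=(x',x_N)$, and $\nu$ is the inner normal.

\section{Preliminaries}\label{s2}

A \emph{flat domain} $H$ is either $\R^N$ or an open half-space. A vector is \emph{tangential} if it is parallel to $\partial H$; in $\R^N$ every vector is tangential.

A set $U$ is \emph{admissible} in two cases. Either $U=(\Omega-x_0)/r$ with $x_0\in\overline\Omega$ and $0<r\le1$, and we put $r(U)=r$. Or $U$ is flat with $0\in\overline U$, and we put $r(U)=0$. If $r(U_j)\to0$, a subsequence converges to a flat domain: either the boundaries go to infinity, or they converge locally in $C^1$.

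Admissible sets are uniformly Lipschitz. So extension and Sobolev inequalities hold with uniform constants, and so does the Hardy inequality of \cite{D}. In particular, for $0<\tau<1$,
\begin{equation}\label{hardy}
\|\varphi\|_{L^{N/(N-\tau)}(U)}+\int_U|\varphi|\,d^{-\tau}\le C\|\varphi\|_{W^{\tau,1}(U)}.
\end{equation}
If $u$ solves \eqref{np} in $U$, then $(u(x_0+\rho\,\cdot)-c)/M$ solves it in $(U-x_0)/\rho$ with reaction $\rho^{sp}M^{1-p}f(x_0+\rho\,\cdot)$. In particular, we may always assume $\|f\|_\infty\le1$.

\begin{lemma}\label{start}
There exist $\beta_0\in(0,1)$ and $C>0$ such that every solution of \eqref{np} with $\|f\|_\infty\le1$ satisfies $[u]_{C^{\beta_0}(\overline\Omega)}\le C$.
\end{lemma}
\begin{proof}
Normalize $u$ to have median zero. Testing with $(\pm u-k)_+$, $k\ge0$, the Sobolev--Poincar\'e inequality and Stampacchia's lemma give $\|u\|_\infty\le C$.

We use the following fact \cite{C}. Bounded weak solutions of fractional $p$-Laplace equations with a bounded reaction, and with a symmetric measurable kernel comparable to $K$, satisfy interior H\"older estimates. This settles interior points.

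Near a boundary point, flatten $\partial\Omega$ by a bi-Lipschitz map. We obtain an equation on a half-ball $B^+$ with a symmetric kernel $k$ comparable to $K$. The interactions with the rest of $\Omega$ give a bounded reaction in a smaller half-ball. Let $x^*$ be the reflection of $x$. For $x,y\in B^+$ and a small $c>0$ set
\[\tilde k(x,y^*)=\tilde k(x^*,y)=cK(x-y^*),\qquad \tilde k(x,y)=\tilde k(x^*,y^*)=k(x,y)-cK(x-y^*).\]
Then $\tilde k$ is symmetric and comparable to $K$ on the whole ball. Testing with $\varphi(x)+\varphi(x^*)$ shows that the even extension of $u$ solves the equation with kernel $\tilde k$. Extending $u$ by zero outside the ball adds another bounded reaction, and \cite{C} applies.
\end{proof}

The next estimate is of a well-known type, see \cite{DK}. For $c_0>0$ and $\xi\ne0$ let
\[\Gamma_\xi=\big\{(x,y)\in U\times U:\ |x-y|<1/8,\ |\xi\cdot(x-y)|\ge c_0|\xi||x-y|\big\}.\]

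\begin{lemma}\label{cone}
There is $c_0\in(0,1)$ such that, for every admissible $U$, $\xi\neq0$, $\vartheta\in(0,1)$ and $b\ge1$,
\[\|\varphi\|^b_{W^{\vartheta,b}(U)}\le C\iint_{\Gamma_\xi}\frac{|\delta\varphi|^b}{|x-y|^{N+\vartheta b}}+C\|\varphi\|_{L^b(U)}^b,\qquad C=C(\vartheta,b,\Omega).\]
\end{lemma}
\begin{proof}
Let $|\xi|=1$ and $t=|x-y|<1/16$. Since $|U\cap B_t(x)|\ge ct^N$, for small $c_0$ the points $z\in U\cap B_t(x)$ with $|\xi\cdot(x-z)|,|\xi\cdot(y-z)|\ge2c_0t$ fill a set of measure at least $ct^N/2$. For such $z$, both $(x,z)$ and $(y,z)$ lie in $\Gamma_\xi$, and $|x-z|,|y-z|$ are comparable to $t$. Average the inequality $|\delta\varphi|\le|\varphi(x)-\varphi(z)|+|\varphi(y)-\varphi(z)|$, raised to the power $b$, over $z$, and apply Fubini's theorem. Pairs with $t\ge1/16$ are controlled by the last term.
\end{proof}

Our blow-up sequences will satisfy, for some $0<\beta_1\le\beta\le sp'$,
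\begin{equation}\label{growth}
u(0)=0,\qquad|\delta u|\le C_0|x-y|^{\beta_1}(1+|x|+|y|)^{\beta-\beta_1}.
\end{equation}
Then, for $R\ge1$, $x_1,x_2\in D_R$ and $|y|\ge2R$,
\begin{equation}\label{far}
\big|J(u(x_1)-u(y))K(x_1-y)-J(u(x_2)-u(y))K(x_2-y)\big|\le C_R|y|^{-N-\vartheta},
\end{equation}
where $\vartheta=\min\{sp-\beta(p-2)_+,1\}>0$. If $\beta<sp'$, each of the two terms is separately integrable at infinity.

Let $H$ be flat, and let $u$ satisfy \eqref{growth} up to an additive constant and belong to $W^{s,p}(D_R)$ for all $R$. We call $u$ an \emph{entire solution modulo constants} if $\E_{D_R}(u,\varphi)\to0$ as $R\to\infty$, for all $\varphi\in W^{s,p}(H)$ with bounded support and $\int_H\varphi=0$. By \eqref{far}, any other exhaustion of $H$ gives the same limit. If $\beta<sp'$ and the condition $\int_H\varphi=0$ can be dropped, we call $u$ an \emph{entire solution}. A \emph{solution in an admissible set} $U$ is a solution of \eqref{np} if $U$ is bounded, and an entire solution (with $f=0$) if $U$ is flat.

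\begin{lemma}[Compactness]\label{compact}
Let $u_j$ be solutions in admissible sets $U_j$, with $r(U_j)+\|f_j\|_\infty\to0$, satisfying \eqref{growth} uniformly. Then $[u_j]_{W^{s,p}(D_R)}\le C_R$. A subsequence converges locally uniformly to an entire solution modulo constants in a flat domain, which is an entire solution if $\beta<sp'$. Except for the last assertion, the same holds if the $u_j$ are entire solutions modulo constants.
\end{lemma}
\begin{proof}
Let $\zeta$ be a cut-off function between $B_R$ and $B_{2R}$. Test with $\zeta^p(u_j-c_j)$, where $c_j$ makes the integral of this function vanish. The interactions with $B_{4R}^c$ are bounded by \eqref{far}. The usual Caccioppoli computation on $D_{4R}\times D_{4R}$ then gives the energy bound.

Extend the $u_j$ with the same local modulus of continuity and apply the Arzel\`a--Ascoli theorem. Let $\varphi\in C_c^\infty(\R^N)$ have zero integral on the limit domain. After an infinitesimal correction, it has zero integral on $U_j$. By H\"older's inequality, the pairs with $|x-y|<\rho$ contribute at most $C\rho^{1-s}$ to $\E_{U_j}(u_j,\varphi)$. Distant points contribute uniformly little by \eqref{far}, and the rest converges. If $\beta<sp'$ the zero integral is not needed. We conclude by density.
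\end{proof}

\section{Optimal H\"older regularity}\label{s3}

In this section $p>1$ and $s\in(0,1)$ are arbitrary. We prove our first Liouville theorem and deduce Theorem \ref{holder} from it.

\begin{proposition}\label{liou1}
Let $0<\beta_1\le\beta<1$ and $\beta\le sp'$. Let $u$ be an entire solution modulo constants in a flat domain $H$, with
$|\delta u|\le\max\{|x-y|^{\beta_1},|x-y|^\beta\}$. Then $u$ is constant.
\end{proposition}
\begin{proof}
{\bf Step 1 (tangential directions).} Let $h$ be tangential and $w=u(\cdot+h)-u$. This function is bounded and uniformly continuous. Suppose $M=\sup w>0$, and set $T=J(\delta u+\delta w)-J(\delta u)$, which has the sign of $\delta w$. Testing with $\varphi(\cdot-h)-\varphi$, we get
\begin{equation}\label{diff}
\iint_{H\times H}T\,\delta\varphi\,K=0
\end{equation}
for all $\varphi\in W^{s,p}(H)$ with bounded support. Indeed, translating $D_R$ by $h$ produces an error $O(R^{\beta(p-1)-sp-1})$.

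Tile $H$ by unit cubes. Lemma \ref{compact}, applied to translates of $u$, bounds the local energy of $u$ uniformly. Also, $|T|\le C|x-y|^{\beta(p-2)_+}$ for $|x-y|\ge1$. Hence there is $\gamma>0$ such that, for every cube $Q$ and $R\ge1$,
\begin{equation}\label{cube}
\int_Q\int_H|T|\min\{1,|x-y|/R\}\,K\,dx\,dy\le CR^{-\gamma}.
\end{equation}

Let $n(\lambda,R)$ be the number of cubes which meet both $B_R$ and $\{w>\lambda\}$. Take $\lambda\ge M/2$, $\psi=(w-\lambda)_+$, and a cut-off function $\zeta$ between $B_{2R}$ and $B_{3R}$. We test \eqref{diff} with $\zeta\psi$. By symmetry we may restrict to the pairs with $w(x)>w(y)$. Since $\delta(\zeta\psi)=\zeta(x)\delta\psi+\psi(y)\delta\zeta$, estimate \eqref{cube} gives
\begin{equation}\label{count}
\iint_{w(x)>w(y)}\zeta(x)\,T\,\delta\psi\,K\le\iint|T|\,\psi(y)(\zeta(y)-\zeta(x))_+K\le CR^{-\gamma}n(\lambda,3R).
\end{equation}

Since $\beta<1$, there is $n_0$ such that
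\[\sum_{i<n_0}w(x+ih)=u(x+n_0h)-u(x)\le n_0M/4\quad\text{for all }x.\]
So every point is within a fixed distance of a point where $w\le M/4$. Fix $t>0$. By uniform continuity, for large $R$ each cube counted by $n(\lambda+t,R)$ contributes at least some $c_t>0$ to the left-hand side of \eqref{count}. Thus
\[n(\lambda+t,R)\le C_tR^{-\gamma}n(\lambda,3R).\]
Iterate this $k$ times from $\lambda=M/2$, with $k\gamma>N$ and $t=M/(4k)$. We find $n(3M/4,R)\le CR^{N-k\gamma}\to0$, which contradicts the definition of $M$.

So $w\le0$ for all tangential $h$, and therefore $w=0$. This proves the proposition when $H=\R^N$.

\smallskip\noindent{\bf Step 2 (reduction to a maximum point).} Now let $H=\{x_N>0\}$ and $u=g(x_N)$. Use product test functions, exhaust $H$ by slabs and integrate out $x'$. We see that $g$ is an entire solution modulo constants in $(0,\infty)$, with kernel $k(t)=|t|^{-1-sp}$. In the rest of the proof $\E$ denotes the one-dimensional form.

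Fix $\lambda>0$ and suppose that
\[\sup_{0\le y\le x}\big(g(x)-g(y)-\lambda(x-y)\big)>0.\]
Along a maximizing sequence, $x-y$ is bounded. So is $y$. Otherwise, by Lemma \ref{compact}, translates of $u$ would converge to a nonconstant solution in $\R^N$, contradicting Step 1. The supremum is therefore attained at some $x>y\ge0$. Set $h=x-y$ and
\[a(t)=J\big(g(x)-g(t+h)\big)\quad(t\ge-h),\qquad b(t)=J\big(g(y)-g(t)\big)\quad(t\ge0).\]
By maximality and $g(x)>g(y)$,
\begin{equation}\label{ab}
a(t)\ge b(t),\quad a(t-h)\ge b(t)\quad\text{for }t\ge0,\qquad a>0\quad\text{in }[y-h,y).
\end{equation}

\smallskip\noindent{\bf Step 3 (use of the equation).} We claim that
\begin{equation}\label{visc}
\int_0^\infty(a-b)(t)\,k(y-t)\,dt+\int_{-h}^0a(t)\,k(y-t)\,dt\le0.
\end{equation}
Take $0<\rho<\min\{h/2,\lambda/4\}$, with $\rho<y$ if $y>0$. Let $I_1=(x-\rho,x+\rho)$ and $I_2=(y-\rho,y+\rho)\cap(0,\infty)$, and put
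\[P_1(t)=g(x)+\lambda(t-x)+(t-x)^2,\qquad P_2(t)=g(y)+\lambda(t-y)-(t-y)^2.\]
Let $\psi_1$ and $\psi_2$ be the multiples of $(g-P_1+\eps)_+1_{I_1}$ and $(P_2-g+\eps)_+1_{I_2}$ with integral one. By maximality, they are supported within distance $\sqrt\eps$ of $x$ and $y$, respectively. The monotonicity of $J$ gives, as $\eps\to0$,
\[\E_{I_1}(g,\psi_1)\ge\E_{I_1}(P_1,\psi_1)\ge-C\rho^{p-sp}-o(1),\qquad\E_{I_2}(g,\psi_2)\le\E_{I_2}(P_2,\psi_2)\le C\rho^{p-sp}+o(1).\]
To check the outer inequalities, write
\[\E_{I_i}(P_i,\psi_i)=2\int\psi_i(t)\ {\rm p.v.}\!\int_{I_i}J(P_i(t)-P_i(t'))\,k(t-t')\,dt'\,dt.\]
The slope of $P_i$ lies in $[\lambda/2,2\lambda]$. So the part of the inner integral which is symmetric about $t$ is $O(\rho^{p-sp})$. The remaining part is $o(1)$, except when $i=2$ and $y=0$. In that case it is the integral over $(2t,\rho)$, which is negative.

Now test the equation with $\psi_1-\psi_2$ and let $\eps\to0$, using \eqref{far}. Translate by $h$ the integral centered at $x$. We find that the left-hand side of \eqref{visc}, with $(y-\rho,y+\rho)$ removed from both integrals, is at most $C\rho^{p-sp}$. By \eqref{ab} and monotone convergence, \eqref{visc} follows as $\rho\to0$.

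\smallskip\noindent{\bf Step 4 (the chain).} For $t\in(-h,0)$ let $n\ge0$ be the integer with $t+nh\in[y-h,y)$. By \eqref{ab},
\[a(t)+\sum_{i=1}^n(a-b)(t+ih)\ge a(t+nh)>0.\]
For $1\le i\le n$ the point $t+ih$ lies in $(0,y)$, and $k(y-t-ih)\ge k(y-t)$. Multiply the last display by $k(y-t)$ and integrate over $t\in(-h,0)$. Since $a\ge b$, we find that the left-hand side of \eqref{visc} is positive, a contradiction.

Hence $g(x)-g(y)\le\lambda(x-y)$ for all $x\ge y$ and all $\lambda>0$. The same holds for $-g$, so $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Let $\beta_1=\min\{\beta_0,\beta\}$ and $\omega_\eta(t)=t^{\beta_1}(t+\eta)^{\beta-\beta_1}$. By Lemma \ref{start}, the quantity $\sup|\delta u|/\omega_\eta(|x-y|)$ is finite for $\eta>0$. It suffices to bound it independently of $\eta$ and $u$, when $\|f\|_\infty\le1$.

Suppose instead that it equals $\Lambda_j\to\infty$ for some $u_j$ and $\eta_j$. Choose $x_j,y_j$ at which the quotient is at least $\Lambda_j/2$. The oscillation of $u_j$ is bounded and $\omega_\eta(t)\ge t^\beta$, so $r_j=|x_j-y_j|\to0$. The functions
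\[v_j=\frac{u_j(x_j+r_j\,\cdot)-u_j(x_j)}{\Lambda_j\,\omega_{\eta_j}(r_j)}\]
have the modulus of continuity of Proposition \ref{liou1}. Their reactions are at most $\Lambda_j^{1-p}r_j^{sp-\beta(p-1)}\to0$. Moreover, $v_j(0)=0$ and $|v_j|\ge1/2$ at some point of $\partial B_1$. Lemma \ref{compact} yields a nonconstant limit, contradicting Proposition \ref{liou1}.
\end{proof}

\section{Flat solutions}\label{s4}

From now on $sp>p-1$ and $\partial\Omega$ is $C^{1,\kappa}$. We set
\[\tau=sp-p+1\in(0,1),\qquad\sigma=1+\tau,\qquad q=\max\{1,p-1\},\]
and we decrease $\kappa$ so that $\kappa q<\tau$. Throughout the section $U$ is admissible, $r=r(U)$, and $\ell$ is an affine function whose gradient $\xi$ satisfies $1/\Lambda\le|\xi|\le\Lambda$. Constants may depend on $\Lambda$.

We measure flatness by
\[\Theta(u,\ell)=\sup_{x\in U}\frac{|u(x)-\ell(x)|}{(1+|x|)^{1+\kappa}}+\sup_{z\in\partial U}\frac{|\xi\cdot\nu(z)|}{(1+|z|)^\kappa}.\]
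We denote by $\Theta(u,\ell;x_0,\rho)$ the same quantity for $u(x_0+\rho\,\cdot)/\rho$ and $\ell(x_0+\rho\,\cdot)/\rho$ in $(U-x_0)/\rho$. This rescaling multiplies the reaction by $\rho^\tau$.

For $z,z'\in\partial U$, with $H_z$ the tangent half-space at $z$, we have
\begin{equation}\label{geom}
|\nu(z)-\nu(z')|\le Cr^\kappa|z-z'|^\kappa,\qquad|(U\triangle H_z)\cap B_t(z)|\le Cr^\kappa t^{N+\kappa}\quad(t>0).
\end{equation}

\begin{lemma}\label{affine}
For bounded $\varphi\in W^{s,p}(U)$ with bounded support, $\E_U(\ell,\varphi)=\int_Ug\varphi$, where
\[|g(x)|\le Cd(x)^{-\tau}\big(|\xi\cdot\nu(\bar x)|+r^\kappa d(x)^\kappa\big)\]
and $\bar x\in\partial U$ is a nearest point to $x$. If $U$ is flat, then $g=0$ if and only if $\xi$ is tangential.
\end{lemma}
\begin{proof}
Truncate the kernel near the diagonal and use its oddness. Dominated convergence gives the formula with $g(x)=-2\int_{U^c}J(\xi\cdot(x-y))K\,dy$.

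If $U=\{x_N>0\}$, polar coordinates and the symmetry $\omega'\mapsto-\omega'$ give
\[g(x)=-\frac{x_N^{-\tau}}{\tau}\int_{\mathbb S^{N-1}_+}\big[J(\xi'\cdot\omega'+\xi_N\omega_N)-J(\xi'\cdot\omega'-\xi_N\omega_N)\big]\omega_N^\tau\,d\omega.\]
The integral has the sign of $\xi_N$ and is bounded by $C|\xi_N|$.

In general, we compare $U$ with $H_{\bar x}$. On $U\triangle H_{\bar x}$ we have $3|x-y|\ge d(x)+|y-\bar x|$. So, by \eqref{geom}, the error is at most $Cr^\kappa d(x)^{\kappa-\tau}$.
\end{proof}

Given a function $w$, let
\[T_\eps=\frac{J(\delta\ell+\eps\,\delta w)-J(\delta\ell)}{\eps}\quad(0<\eps\le1),\qquad T_0=(p-1)|\delta\ell|^{p-2}\delta w.\]
Let $X_\eps$ stand for $W^{s,p}$ if $\eps>0$, and for $H^{\sigma/2}$ if $\eps=0$. Both embed locally in $W^{\tau,1}$. Truncations like those in the next proof were used in \cite{CCV}.

\begin{lemma}\label{dg}
Let $M,R\ge1$ and $\eps\in[0,1]$. Let $w\in X_{\eps,\rm loc}(\overline U)$ satisfy $|w|\le M(1+|x|)^{1+\kappa}$ and
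\begin{equation}\label{lin}
\Big|\iint_{U\times U}T_\eps\,\delta\varphi\,K\Big|\le\eta\int_U|\varphi|(1+d^{-\tau})
\end{equation}
for all bounded $\varphi\in X_\eps(U)$ supported in $\overline B_{2R}$. If $\eta$ is small enough, then, with constants independent of $\eps$ and $U$:
\begin{itemize}
\item[(i)] $\iint_{D_R\times D_R}T_\eps\,\delta w\,K+\|w\|_{W^{\tau,1}(D_R)}\le C$;
\item[(ii)] $\|w-b\|_{L^\infty(D_R)}\le C\|w-b\|_{L^1(D_{2R})}^{\tau/(N+\tau)}$ for every affine $b$ with $|b(0)|+|\nabla b|\le M$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $T=T_\eps$ has the sign of $\delta w$, and $|T|$ is comparable to $(|\delta\ell|+\eps|\delta w|)^{p-2}|\delta w|$. Let $m(z)=|\xi\cdot z|^{p-2}$ if $p<2$, and $m(z)=|z|^{p-2}$ otherwise. In both cases $m$ is homogeneous of degree $p-2$ and integrable on the sphere. For $L\ge1$ we have
\begin{align}
|T|&\le CL^q\,m(x-y)|x-y|&&\text{if }|\delta w|\le L|x-y|,\label{up}\\
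|T|K&\ge c|x-y|^{-N-\tau}&&\text{if }|\delta w|\ge|x-y|\text{ and }(x,y)\in\Gamma_\xi.\label{low}
\end{align}
Using \eqref{up} with $L=C|x-y|^\kappa$, we get
\begin{equation}\label{tail}
\int_{U\setminus B_\rho}|T|K\,dy\le C\rho^{\kappa q-\tau}\qquad\text{for }x\in D_{2R},\ \rho\ge3R.
\end{equation}

Let $\chi$ have Lipschitz constant at most $L/2$, with $|\chi|\le C$ in $B_{3R}$ and $\chi\ge w$ in $D_{3R}\setminus B_{2R}$. Put $\varphi=(w-\chi)_+1_{B_{2R}}$ and $A=\{\varphi>0\}$. Consider a pair in $D_{3R}\times D_{3R}$. If $|\delta w|>L|x-y|$, then $T\delta\varphi\ge0$. Otherwise $|\delta\varphi|\le2L|x-y|$, and $\delta\varphi=0$ unless $x$ or $y$ is in $A$. So \eqref{lin}, \eqref{up} and \eqref{tail} give
\[\iint_{D_{3R}\times D_{3R}}|T||\delta\varphi|K\le CL^{q+1}|A|+\eta\int_U\varphi\,(1+d^{-\tau}).\]
By \eqref{low} and Lemma \ref{cone}, the norm $\|\varphi\|_{W^{\tau,1}(U)}$ is at most $C$ times the left-hand side, plus $CL|A|$. For small $\eta$ we can thus absorb the last term by \eqref{hardy}, obtaining
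\begin{equation}\label{class}
\iint_{D_{3R}\times D_{3R}}|T||\delta\varphi|K+\|\varphi\|_{W^{\tau,1}(U)}\le CL^{q+1}|A|.
\end{equation}
Choosing $\chi$ equal on $B_R$ to a constant less than $\inf_{D_R}w$ proves (i).

For (ii), let $R_k=(1+2^{-k})R$. Let $\zeta_k$ vanish in $B_{R_{k+1}}$ and equal $1$ outside $B_{R_k}$, with $|\nabla\zeta_k|\le C2^k$. Take
\[\chi_k=b+(2-2^{-k})\lambda+\zeta_k\sup_{D_{3R}}|w-b|,\qquad0<\lambda\le C.\]
The corresponding $\varphi_k$ is at least $2^{-k-1}\lambda$ on $A_{k+1}$. Hence \eqref{class} and \eqref{hardy} give
\[\lambda|A_{k+1}|^{1-\tau/N}\le C2^{k(q+2)}|A_k|.\]
So $|A_k|\to0$ provided $|A_0|\le c\lambda^{N/\tau}$. Since $\lambda|A_0|\le\|w-b\|_{L^1(D_{2R})}$, this bounds $w-b$ from above as claimed. The lower bound follows by changing all signs.
\end{proof}

We need the following linear Liouville theorem \cite[Section 3]{FR}. Let $w\in H^{\sigma/2}_{\rm loc}(\overline{\R^N_+})$ be a weak solution of the homogeneous Neumann problem with kernel $|x-y|^{-N-\sigma}$ in $\R^N_+$. If $|w|\le C(1+|x|)^\gamma$ with $\gamma<\sigma$, then $w$ is affine and independent of $x_N$. We extend it to the linearized kernel.

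\begin{lemma}\label{linliou}
Let $U=H$ be flat and $\xi$ tangential. Assume that $|w|\le C(1+|x|)^{1+\kappa}$, that $T_0\,\delta w\,K$ is integrable on every $D_R\times D_R$, and that $\iint_{H\times H}T_0\,\delta\varphi\,K=0$ for all $\varphi\in C_c^\infty(\R^N)$. Then $w$ is affine, with tangential gradient.
\end{lemma}
\begin{proof}
By Lemma \ref{cone}, $w\in H^{\sigma/2}_{\rm loc}(\overline H)$. By extension and Plancherel's theorem, the form with kernel $|\xi\cdot(x-y)|^{p-2}K$ is continuous on $H^{\sigma/2}(H)$. So Lemma \ref{dg} applies with $\eps=\eta=0$.

Suppose $|w|\le C(1+|x|)^\gamma$ with $0\le\gamma\le1+\kappa$, and let $w_R=R^{-\gamma}w(R\,\cdot)$. For tangential $h$ and large $R$, part (i) shows that the solution $w_R(\cdot+h/R)-w_R$ is $O(R^{-\tau})$ in $L^1(D_2)$. By (ii) it is $O(R^{-\gamma_0})$ in $L^\infty(D_1)$, with $\gamma_0=\tau^2/(N+\tau)$. Hence $w(\cdot+h)-w$ is a solution with growth exponent $(\gamma-\gamma_0)_+$, and it vanishes if $\gamma=0$.

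All tangential differences of a fixed high order therefore vanish. So $w$ is a polynomial in the tangential variables, of degree at most one because of its growth. This settles the case $H=\R^N$.

Otherwise $w=a(x_N)\cdot x'+g(x_N)$. For functions of $x_N$ alone, integration in $x'$ shows that our equation is equivalent to the one with kernel $|x-y|^{-N-\sigma}$. The components of $a$ are tangential differences of $w$, so they are constant by the quoted theorem. By symmetry $a\cdot x'$ is then a solution. So $g$ is a solution too, and it is constant.
\end{proof}

\begin{lemma}[Improvement of flatness]\label{improve}
There exist $\theta=\theta(N,\kappa)$ with $0<\theta^\kappa\le1/2$, and $\eps_0,\eta_0,C>0$, with the following property. Let $u$ be a solution in $U$ with
\[\Theta(u,\ell)\le\eps\le\eps_0,\qquad\|f\|_\infty+r^\kappa\le\eta_0\eps.\]
Then there is an affine $\ell'$ with $|\ell'-\ell|\le C\eps(1+|x|)$ and $\Theta(u,\ell';0,\theta)\le\eps/2$.
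\end{lemma}
\begin{proof}
There is $C_1=C_1(N)\ge1$ such that any affine function bounded by $(1+|x|)^2$ in an admissible flat domain is bounded by $C_1(1+|x|)$ in $\R^N$. Fix $\theta$ with $\theta^\kappa(1+2C_1)\le1/32$, and take $C=2C_1$.

Suppose that the statement fails along a sequence with $\eps_j\to0$ and $\|f_j\|_\infty+r_j^\kappa=o(\eps_j)$. We may assume $U_j\to H$. Two cases occur.
\begin{itemize}
\item[(a)] If $H=\R^N$, let $\tilde\ell_j=\ell_j$. The function $g_j$ of Lemma \ref{affine} is locally $O(\eps_jd^{\kappa-\tau})=o(\eps_j)$.
\item[(b)] If $H$ is a half-space, choose a bounded sequence $z_j\in\partial U_j$ and let
\[\tilde\ell_j(x)=\ell_j(x)-(\xi_j\cdot\nu(z_j))\,\nu(z_j)\cdot x.\]
The change in the slope is $O(\eps_j)$. By \eqref{geom}, the function $g_j$ associated with $\tilde\ell_j$ is locally $o(\eps_j)d^{-\tau}$.
\end{itemize}
In both cases $w_j=(u_j-\tilde\ell_j)/\eps_j$ satisfies the assumptions of Lemma \ref{dg} for every $R$, with $\eta\to0$. By (i), after extension, a subsequence converges to some $w$ in $L^1_{\rm loc}$ and almost everywhere. We may also assume $\nabla\tilde\ell_j\to\xi$, which is tangential.

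Let $\varphi\in C^\infty_c(\R^N)$. On bounded sets, the pairs with $|\delta w_j|>L|x-y|$ contribute at most $C/L$ to $\iint|T_{\eps_j}\delta\varphi|K$, by (i). On the other pairs the integrand is uniformly integrable, by \eqref{up}. The tails are uniformly small, by \eqref{tail}. Vitali's theorem and Fatou's lemma show that $w$ satisfies the assumptions of Lemma \ref{linliou}. So $w$ is affine, with tangential gradient.

Choose affine functions $b_j\to w$, with $\nabla b_j\cdot\nu(z_j)=0$ in case (b), and let $\ell_j'=\tilde\ell_j+\eps_jb_j$. By (ii), $|u_j-\ell_j'|=o(\eps_j)$ uniformly in $D_1$. Along a subsequence, the affine functions $(\ell_j'-\ell_j)/\eps_j$ have the same limit as $(u_j-\ell_j)/\eps_j$. Hence $|\ell'_j-\ell_j|\le2C_1\eps_j(1+|x|)$ for large $j$. Now
\[\Theta(u_j,\ell_j';0,\theta)=\sup_{U_j}\frac{\theta^\kappa|u_j-\ell_j'|}{(\theta+|x|)^{1+\kappa}}+\sup_{\partial U_j}\frac{\theta^\kappa|\nabla\ell_j'\cdot\nu(z)|}{(\theta+|z|)^\kappa}.\]
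The first quotient is $o(\eps_j)$ for $|x|<1$, and at most $4\theta^\kappa(1+2C_1)\eps_j\le\eps_j/8$ for $|x|\ge1$. The second one is at most $2\theta^\kappa\eps_j$ in case (a), and $o(\eps_j)$ in case (b), by \eqref{geom}. The sum is less than $\eps_j/2$ for large $j$, a contradiction.
\end{proof}

Define $\alpha_1\in(0,\kappa]$ by $\theta^{\alpha_1}=1/2$.

\begin{proposition}\label{epsreg}
There exist $\eps_1,\eta_1,C>0$ with the following property. Let $u$ be a solution in $U$ with $\Theta(u,\ell)\le\eps\le\eps_1$ and $\|f\|_\infty+r^\kappa\le\eta_1\eps$. Then $u\in C^{1,\alpha_1}(\overline D_2)$, $\partial_\nu u=0$ on $\partial U\cap B_2$, and
\[\|\nabla u-\xi\|_{C^{\alpha_1}(\overline D_2)}+\sup_{x,y\in D_2}\frac{|\delta u-\delta\ell|}{|x-y|}\le C\eps.\]
\end{proposition}
\begin{proof}
For $x_0\in\overline D_2$ we have $\Theta(u,\ell;x_0,1)\le C\eps$. Iterate Lemma \ref{improve} at $x_0$, with $2\Lambda$ in place of $\Lambda$. At each step $\|f\|_\infty+r^\kappa$ is multiplied by at most $\theta^\kappa\le1/2$. We obtain affine functions $\ell_k$ with
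\[\Theta(u,\ell_k;x_0,\theta^k)+|\nabla\ell_{k+1}-\nabla\ell_k|\le C2^{-k}\eps.\]
For small $\eps_1$ their slopes stay in the allowed range. Their limit $\ell_{x_0}$ satisfies $|\nabla\ell_{x_0}-\xi|\le C\eps$ and $|u-\ell_{x_0}|\le C\eps|x-x_0|^{1+\alpha_1}$ in $D_3$. These expansions give the estimate by the usual Campanato argument. If $x_0\in\partial U$, the second term of $\Theta$ gives $\nabla\ell_k\cdot\nu(x_0)\to0$.
\end{proof}

\section{Lipschitz entire solutions}\label{s5}

We now classify the Lipschitz solutions in flat domains. The main tool is a strong maximum principle for a derivative. For $p<2$ the linearized kernel is singular on the level sets of $u$. As in \cite{LOS}, we treat the resulting coefficient as a measure.

\begin{lemma}\label{smp}
Let $u$ be a Lipschitz entire solution in an admissible flat domain $H$. Assume that $u\in C^1(\overline D_2)$ and that $|\nabla u-\xi|\le c_0|\xi|/2$ in $D_2$, for some $\xi\ne0$. Let $e$ be a unit vector with $\partial_eu\le1=\partial_eu(0)$ almost everywhere in $H$. Suppose that one of the following holds:
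\begin{itemize}
\item[(a)] $e$ is tangential;
\item[(b)] $H=\{x_N>-t_0\}$ with $t_0\ge2$, $e=e_N$, and $u=a\cdot x'+g(x_N)$.
\end{itemize}
Then $\partial_eu=1$ almost everywhere in $H$.
\end{lemma}
\begin{proof}
{\bf Step 1 (the kernel).} Let $k=(p-1)|\delta u|^{p-2}K$. We have $k\ge c|x-y|^{-N-\sigma}$ on $\Gamma_\xi\cap(D_2\times D_2)$. Let $\bar k=k$ if $p<2$, and $\bar k=|x-y|^{-N-\sigma}$ otherwise. For $x\in D_1$ set
\[V(x)=1+\int_H\min\{1,|x-y|^2\}\,\bar k(x,y)\,dy.\]
We claim that $V\in L^1(D_1)$ and that, for some $\gamma>2$,
\begin{equation}\label{sobV}
\|\varphi\|_{L^\gamma(D_1,V\,dx)}\le C\|\varphi\|_{H^{\sigma/2}(H)}.
\end{equation}
This is clear for $p\ge2$, since $V$ is then bounded. Let $p<2$. Integrating along the lines parallel to $\xi$ gives
\[\int_{D_2\cap B_t(x)}|\delta u|^{p-2}dy\le Ct^{N+p-2}.\]
So the contribution of $D_2$ to $V$ is bounded, and $V\le C(1+W(u))$ with
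\[W(t)=\int_{H\setminus B_2}|t-u(y)|^{p-2}K(y)\,dy,\qquad W\in L^1_{\rm loc}(\R).\]
The level sets of $u$ in $D_1$ lie on uniformly Lipschitz graphs. Since $\sigma>1$, the trace theorem bounds the $L^\gamma$ norm of $\varphi$ on each of them by $C\|\varphi\|_{H^{\sigma/2}}$, for some $\gamma>2$. The coarea formula proves the claim.

\smallskip\noindent{\bf Step 2 (finite differences).} Let $v=1-\partial_eu\ge0$. For $h>0$ put $u_h=u(\cdot+he)$, $v_h=1-(u_h-u)/h\ge0$, and
\[k_h=(p-1)K\int_0^1|(1-t)\delta u+t\,\delta u_h|^{p-2}dt\le C\bar k.\]
Subtract the equations of $u$ in $H$ and of $u_h$ in $H-he$. For Lipschitz $\varphi$ supported in $B_1$ we get
\[\iint_{H\times H}k_h\,\delta v_h\,\delta\varphi=2\int_H\varphi F_h,\qquad F_h(x)=\frac1h\int_{(H-he)\setminus H}J(\delta u_h)K\,dy.\]
In case (a), $F_h=0$, and we set $F=0$ and $k_1=0$. In case (b), $F_h$ converges boundedly in $B_1$ to
\[F(x)=\int_{\partial H}J(\delta u)K\,d\mathcal H^{N-1}(y).\]
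To rewrite $F$, move $y$ vertically from $\partial H$ up to the height $x_N$. For almost every $(x,y')$,
\[J\big(u(x)-u(y',-t_0)\big)=J\big(a\cdot(x'-y')\big)+(p-1)\int_{-t_0}^{x_N}|\delta u|^{p-2}\big(1-v(y)\big)\,dy_N.\]
The first term on the right is odd in $x'-y'$, so it does not contribute to $F$. Hence
\[F(x)=\int_Hk_1(x,y)(1-v(y))\,dy,\qquad k_1=(p-1)|\delta u|^{p-2}K(x'-y',x_N+t_0)\,1_{\{y_N<x_N\}}.\]
Here $|x_N-y_N|<x_N+t_0$ and $x_N+t_0\ge1$. Thus, in both cases and for almost every $x\in D_1$,
\begin{equation}\label{k1}
-F(x)\le\int_Hk_1v\,dy,\qquad\int_Hk_1\,dy\le CV(x),\qquad k_1<k\ \text{ wherever }0<k<\infty.
\end{equation}

\smallskip\noindent{\bf Step 3 (energy inequality).} Let $\lambda>0$, and let $0\le\zeta\le1$ be smooth and supported in $B_1$. Put $\psi_h=(\lambda-v_h)_+$ and $\chi_h=(v_h-\lambda)_+$, and define $\psi,\chi$ in the same way from $v$. Testing with $\zeta^2\psi_h$ gives
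\[\iint k_h\big(|\delta(\zeta\psi_h)|^2+2(\zeta^2\psi_h)(x)\chi_h(y)\big)=\iint k_h\,\psi_h(x)\psi_h(y)|\delta\zeta|^2-2\int\zeta^2\psi_hF_h.\]
For every $y$ we have $u(x)\ne u(y)$ for almost every $x\in D_1$. In particular, $k_h\to k$ and $0<k<\infty$ almost everywhere in $D_1\times H$. Let $h\to0$, using Fatou's lemma on the left. By \eqref{k1} and $v\le\lambda+\chi$, we obtain
\begin{equation}\label{cacc}
\iint k\,|\delta(\zeta\psi)|^2+2\iint(k-k_1)(\zeta^2\psi)(x)\chi(y)\le C\lambda^2\|\zeta\|_{C^1}^2\int_{\{v<\lambda\}\cap\,{\rm supp}\,\zeta}V.
\end{equation}

\smallskip\noindent{\bf Step 4 (conclusion).} Divide \eqref{cacc} by $\lambda$ and let $\lambda\to0$. We find $(k-k_1)v(y)=0$ for almost every $(x,y)\in D_{1/2}\times H$ with $v(x)=0$.

Suppose that $v$ does not vanish almost everywhere. Then $v>0$ almost everywhere in $D_{1/2}$. Set
\[Y_i=\int_{\{v<\lambda_i\}\cap D_{\rho_i}}V,\qquad\lambda_i=\frac{(1+2^{-i})\lambda}2,\qquad\rho_i=\frac{1+2^{-i}}4.\]
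By \eqref{cacc}, Lemma \ref{cone} and \eqref{sobV}, $Y_{i+1}^{2/\gamma}\le C^{i+1}Y_i$, with $C$ independent of $\lambda$. Since $Y_0\to0$ as $\lambda\to0$, for small $\lambda$ we get $Y_i\to0$. So $v\ge\lambda/2$ in $D_{1/4}$. This is impossible, because $v$ is continuous at $0$ and $v(0)=0$.
\end{proof}

\begin{theorem}\label{liou2}
Every Lipschitz entire solution in a flat domain is affine, with tangential gradient.
\end{theorem}
\begin{proof}
We take all half-spaces with inner normal $e_N$. We prove by descending induction on $m\in\{0,\dots,N\}$ that the theorem holds when $\partial_1u,\dots,\partial_mu$ are constant. For $m=N$ this follows from Lemma \ref{affine}.

Assume the statement for some $m\ge1$, and let $\partial_1u,\dots,\partial_{m-1}u$ be constant. If $\partial_mu=0$ we are done. Otherwise we multiply $u$ by a constant so that ${\rm ess\,sup}\,\partial_mu=1$. Let $\Lambda=1+\|\nabla u\|_\infty$ and
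\[\Phi(x,\rho)=\inf\big\{\Theta(u,\ell;x,\rho):\ \ell\text{ affine},\ \partial_m\ell=1,\ |\nabla\ell|\le\Lambda\big\}.\]
Fix $\eps\le\eps_1$ so small that $C\eps\le c_0/2$ in Proposition \ref{epsreg}. Choose points of differentiability $x_j\in H$ with $\partial_mu(x_j)\to1$. Since $u$ is Lipschitz,
\[\limsup_{\rho\to0}\Phi(x_j,\rho)\le|1-\partial_mu(x_j)|<\eps\quad\text{for large }j.\]

We claim that for some $j$ we have $\Phi(x_j,2^i)<\eps$ for all $i\in\mathbb Z$. If not, there are $\rho_j$ with
\[\Phi(x_j,\rho_j)<\eps\le\Phi(x_j,2\rho_j).\]
By Lemma \ref{compact}, a subsequence of $u_j=(u(x_j+\rho_j\,\cdot)-u(x_j))/\rho_j$ converges to a Lipschitz entire solution $u_\infty$. Its first $m-1$ derivatives are constant, and $\partial_mu_\infty\le1$.

By Proposition \ref{epsreg}, the $u_j$ are bounded in $C^{1,\alpha_1}(\overline D_2)$. So $\partial_mu_\infty(0)=1$, and $|\nabla u_\infty-\xi|\le c_0/2$ in $D_2$ for some $\xi$ with $\xi_m=1$. If $m=N$, then $\partial_Nu_j\ge1/2$ in $D_2$, while $\partial_Nu_j=0$ at the boundary points in $B_2$. Hence there are no such points.

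Thus Lemma \ref{smp} applies with $e=e_m$, and $\partial_mu_\infty=1$. By the inductive hypothesis, $u_\infty$ is affine with tangential gradient. But then $\Phi(x_j,2\rho_j)\le\Theta(u_j,u_\infty;0,2)\to0$, a contradiction. This proves the claim.

Finally, apply Proposition \ref{epsreg} at $x_j$ and at the scales $2^i$, and let $i\to\infty$. We get
\[[\nabla u]_{C^{\alpha_1}(H\cap B_{2^i}(x_j))}\le C2^{-i\alpha_1}\to0.\]
So $u$ is affine, and its gradient is tangential by Lemma \ref{affine}.
\end{proof}

\section{H\"older continuity of the gradient}\label{s6}

It remains to handle the scales at which the slope is small. We consider solutions $u_j$ in admissible sets $U_j$, with $r(U_j)+\|f_j\|_\infty\to0$, such that
\begin{equation}\label{almost}
u_j(0)=0,\qquad|\delta u_j|\le C_0|x-y|^{1-\gamma_j}(1+|x|+|y|)^{2\gamma_j},\qquad0\le\gamma_j\to0.
\end{equation}

\begin{lemma}\label{limit}
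A subsequence of $u_j$ converges locally uniformly to a linear function $\ell$ with tangential gradient. If $\ell\neq0$, then $\partial_\nu u_j=0$ on $\partial U_j\cap B_2$ for large $j$, and
\[\|\nabla u_j-\nabla\ell\|_{C^{\alpha_1}(\overline D_2)}+\sup_{x\in D_2}\frac{|u_j(x)-\ell(x)|}{|x|}\to0.\]
\end{lemma}
\begin{proof}
By Lemma \ref{compact}, a subsequence converges to a Lipschitz entire solution. By Theorem \ref{liou2}, the limit is a linear function $\ell$ with tangential gradient. From \eqref{almost} and \eqref{geom} we get $\Theta(u_j,\ell)\to0$. If $\ell\ne0$, we apply Proposition \ref{epsreg} with $\eps\to0$.
\end{proof}

The next lemma shows that a slope cannot appear at small scales if it is absent at scale one.

\begin{lemma}\label{noconc}
Let $I_j\subset(0,1]$ be intervals containing $1$. Assume that $u_j(\rho\,\cdot)/\rho$ satisfies \eqref{almost} for all $\rho\in I_j$, with the same $C_0$ and $\gamma_j$, and that $u_j\to0$ locally uniformly. Then
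\[\sup_{\rho\in I_j}\phi_j(\rho)\to0,\qquad\text{where }\ \phi_j(\rho)=\frac1\rho\sup_{D_\rho}|u_j|.\]
\end{lemma}
\begin{proof}
Suppose that, along a subsequence, $\phi_j(\rho_j)\ge8\lambda>0$ with $\rho_j\in I_j$. Note that $\phi_j(\rho)\le2\phi_j(\rho')$ for $\rho\le\rho'\le2\rho$, and that $\phi_j(1)\to0$. Let $\rho_j'$ be the largest number of the form $2^{-i}\in[\rho_j,1]$ with $\phi_j(\rho_j')\ge\lambda$. For large $j$ we have $\lambda\le\phi_j(\rho'_j)<2\lambda$.

Apply Lemma \ref{limit} to $u_j(\rho_j'\,\cdot)/\rho'_j$. The limit $\ell$ has tangential gradient, so $|\nabla\ell|=\sup_{D_1}|\ell|\in[\lambda,2\lambda]$. Hence $\phi_j(\rho)\le2\lambda+o(1)$ uniformly for $\rho\le\rho_j'$. This contradicts the choice of $\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We assume $\|f\|_\infty\le1$.

\smallskip\noindent{\bf Step 1 (Lipschitz bound).} By Theorem \ref{holder}, $[u]_{C^\beta(\overline\Omega)}$ is finite for every $\beta<1$. We claim that it is bounded independently of $u$ and $\beta$. Otherwise there are solutions $u_j$ and exponents $\beta_j\to1$ with $\Lambda_j=[u_j]_{C^{\beta_j}(\overline\Omega)}\to\infty$.

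Choose $x_j,y_j$ with $|u_j(x_j)-u_j(y_j)|\ge\Lambda_jt_j^{\beta_j}/2$, where $t_j=|x_j-y_j|$. Let $A_j=\Lambda_jt_j^{\beta_j-1}$. The oscillation of $u_j$ is bounded, so $A_jt_j\le C$, $t_j\to0$ and $A_j\to\infty$. Set
\[r_j=A_j^{-1/2},\qquad v_j=\frac{u_j(x_j+r_j\,\cdot)-u_j(x_j)}{A_jr_j}.\]
Then $t_j/r_j\to0$, $\|v_j\|_\infty\to0$, and the reactions tend to zero. For $\rho\in[t_j/r_j,1]$, the $C^{\beta_j}$ seminorm of $v_j(\rho\,\cdot)/\rho$ equals $(t_j/(\rho r_j))^{1-\beta_j}\le1$. So Lemma \ref{noconc} applies. But $\phi_j(2t_j/r_j)\ge1/4$, a contradiction.

Letting $\beta\to1$, we get $\|\nabla u\|_{L^\infty(\Omega)}\le L$, for a constant $L\ge1$ depending only on $N,p,s,\Omega$.

\smallskip\noindent{\bf Step 2 (the first nondegenerate scale).} For $\alpha>0$ and $x_0\in\overline\Omega$ let
\[t_*=\sup\big\{t>0:\ \|\nabla u\|_{L^\infty(\Omega\cap B_t(x_0))}>2Lt^\alpha\big\}\le2^{-1/\alpha},\]
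with $t_*=0$ if the set is empty. If $t_*>0$, the function
\[v=\frac{u(x_0+t_*\,\cdot)-u(x_0)}{2Lt_*^{1+\alpha}}\]
is a solution in $U=(\Omega-x_0)/t_*$, with reaction at most $t_*^{\tau-\alpha(p-1)}$. It satisfies
\begin{equation}\label{norm}
|\nabla v(x)|\le\max\{1,|x|\}^\alpha,\qquad\|\nabla v\|_{L^\infty(D_1)}=1.
\end{equation}
We claim that there is $\alpha\in(0,\alpha_1]$, independent of $u$ and $x_0$, such that whenever $t_*>0$,
\begin{equation}\label{claim}
[\nabla v]_{C^{\alpha_1}(D_1)}\le1,\qquad\partial_\nu v=0\ \text{ on }\partial U\cap B_1.
\end{equation}
Suppose not, and let $v_j$ be counterexamples with $\alpha\to0$. Then $t_*$ and the reactions tend to zero. Any two points of $\Omega$ are joined in $\Omega$ by a path of length comparable to their distance. So, by \eqref{norm}, the functions $(v_j(y+\rho\,\cdot)-v_j(y))/\rho$ satisfy \eqref{almost}, uniformly for $y\in\overline D_1$ and $0<\rho\le1$.

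Let $\ell$ be the limit of $v_j$ given by Lemma \ref{limit}. Choose points of differentiability $y_j\in D_1$ with $|\nabla v_j(y_j)|\ge1/2$. If $\ell=0$, then Lemma \ref{noconc}, centered at $y_j$ and with $I_j=(0,1]$, gives $\nabla v_j(y_j)\to0$, which is false. So $\ell\ne0$, and Lemma \ref{limit} yields \eqref{claim} for large $j$. This contradiction proves the claim.

\smallskip\noindent{\bf Step 3 (conclusion).} With this $\alpha$, for all $x_0\in\overline\Omega$ and $t>0$,
\[\operatorname*{osc}_{\Omega\cap B_t(x_0)}\nabla u\le4Lt^\alpha.\]
For $t>t_*$ this follows from the definition of $t_*$. For $t\le t_*$, \eqref{claim} bounds the oscillation by $2Lt_*^\alpha(2t/t_*)^{\alpha_1}\le4Lt^\alpha$. Hence $\|\nabla u\|_{C^\alpha(\overline\Omega)}\le C$.

Finally, let $x_0\in\partial\Omega$. If $t_*=0$, then $\nabla u(x_0)=0$. If $t_*>0$, then $\partial_\nu u(x_0)=0$ by \eqref{claim}. The estimate for general $f$ follows by homogeneity.
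\end{proof}

\begin{thebibliography}{99}
\bibitem{AFR} A. Audrito, J.-C. Felipe-Navarro, X. Ros-Oton, The Neumann problem for the fractional Laplacian: regularity up to the boundary, arXiv:2006.10026.
\bibitem{BT} A. Biswas, E. Topp, Lipschitz regularity of fractional $p$-Laplacian, Ann. PDE (2025).
\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case, Adv. Math. 338 (2018).
\bibitem{CCV} L. Caffarelli, C. H. Chan, A. Vasseur, Regularity theory for parabolic nonlinear integral operators, J. Amer. Math. Soc. 24 (2011).
\bibitem{C} M. Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes, J. Funct. Anal. 272 (2017).
\bibitem{DRVW} S. Dipierro, X. Ros-Oton, E. Valdinoci, M. Weidner, The Neumann problem for the fractional Laplacian: optimal regularity via the Mellin transform, arXiv:2510.13340.
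\bibitem{D} B. Dyda, A fractional order Hardy inequality, Illinois J. Math. 48 (2004).
\bibitem{DK} B. Dyda, M. Kassmann, Regularity estimates for elliptic nonlocal operators, Anal. PDE 13 (2020).
\bibitem{F} M. M. Fall, Regional fractional Laplacians: boundary regularity, arXiv:2007.04808.
\bibitem{FR} M. M. Fall, X. Ros-Oton, Global Schauder theory for minimizers of the $H^s(\Omega)$ energy, arXiv:2106.07593.
\bibitem{GJ} D. Giovagnoli, D. Jesus, H\"older gradient estimates for $(s,p)$-Poisson equations with measurable and H\"older data, arXiv:2610.12012.
\bibitem{GJS} D. Giovagnoli, D. Jesus, L. Silvestre, $C^{1+\alpha}$ regularity for fractional $p$-harmonic functions, arXiv:2509.26565.
\bibitem{IM} A. Iannizzotto, S. Mosconi, Fine boundary regularity for the singular fractional $p$-Laplacian, arXiv:2402.02448.
\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, Fine boundary regularity for the degenerate fractional $p$-Laplacian, J. Funct. Anal. 279 (2020).
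\bibitem{LOS} H.-S. Lee, J. Ok, K. Song, $C^{1,\alpha}$-regularity of weak solutions to the fractional $p$-Laplace equation in the full parameter range, arXiv:2612.21576.
\bibitem{L} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988).
\bibitem{RS} X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, J. Math. Pures Appl. 101 (2014).
\bibitem{RS2} X. Ros-Oton, J. Serra, Boundary regularity for fully nonlinear integro-differential equations, Duke Math. J. 165 (2016).
\bibitem{S} O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007).
\bibitem{Z} C. Zhang, Gradient H\"older regularity for singular fractional $p$-Laplace equations, arXiv:2608.16243.
\end{thebibliography}

\end{document}
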